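\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Borderline Lipschitz regularity for bounded minimizers\\
with $(p,q)$-growth and a large gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded local minimizers of $\int F(\nabla u)-fu\,dx$, where $F$ has $(p,q)$-growth and $f$ lies in the Lorentz space $L(N,1)$. We show that they are locally Lipschitz for all $1<p\le q<\infty$ when $N=3$, and for $q<p+\max\{2,\frac{4(p-1)}{N-3}\}$ when $N\ge4$. If $F$ satisfies the $\Delta_2$ and $\nabla_2$ conditions, no relation between $p$ and $q$ is needed in any dimension. For such integrands and $f=0$, the condition $\frac1p-\frac1q\le\frac1{N-1}$ for local boundedness therefore already gives Lipschitz regularity.
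\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\ge2$, be open. We study local minimizers of
\begin{equation}\label{functional}
\mathfrak F(w,B):=\int_B F(\nabla w)-fw\,dx .
\end{equation}
By this we mean functions $U\in W^{1,p}_\loc(\Omega)$ with $F(\nabla U)\in L^1_\loc(\Omega)$ such that $\mathfrak F(U,B)\le\mathfrak F(w,B)$ for all balls $B\Subset\Omega$ and all $w\in U+W^{1,p}_0(B)$. The integrand $F:\RR^N\to\RR$ is strictly convex, is $C^2$ on $\{|z|>1\}$, and for some $1<p\le q<\infty$ and $m,M>0$ satisfies
\begin{equation}\label{hyp}
\begin{aligned}
0=F(0)\le F(z)&\le M(1+|z|^q) &&\text{for } z\in\RR^N,\\
m|z|^{p-2}|\xi|^2\le\langle D^2F(z)\xi,\xi\rangle&\le M|z|^{q-2}|\xi|^2 &&\text{for } |z|>1,\ \xi\in\RR^N.
\end{aligned}
\end{equation}
These assumptions are implied by those of Adimurthi and Tewary \cite{AT22}. Throughout, $n:=\max\{N,3\}$, so that $n=N$ except in the plane.

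\begin{definition}
Let $f^*$ be the non-increasing rearrangement of $|f|\mathbf 1_\Omega$. We write $f\in L(n,1)(\Omega)$ if
\[
\|f\|_{L(n,1)(\Omega)}:=\int_0^\infty s^{\frac1n-1}f^*(s)\,ds<\infty .
\]
\end{definition}

\begin{definition}
We call $F$ \emph{doubling} if it satisfies the $\Delta_2$ and $\nabla_2$ conditions at infinity, that is, if for some $\Gamma\ge2$ and all $z\in\RR^N$,
\begin{equation}\label{doubling}
F(2z)\le\Gamma(1+F(z))\qquad\text{and}\qquad F(z/\Gamma)\le\frac{F(z)}{2\Gamma}+\Gamma .
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{hyp} and let $f\in L(n,1)(\Omega)$. Assume that at least one of the following holds:
\begin{enumerate}[(a)]
\item $q<p+2$;
\item $(N-3)(q-p)<4(p-1)$, which is always true for $N\le3$;
\item $F$ is doubling.
\end{enumerate}
Then every local minimizer $U\in L^\infty_\loc(\Omega)$ of \eqref{functional} is locally Lipschitz. If $B_{2R}\Subset\Omega$ and $R\le1$, then
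\begin{equation}\label{mainest}
\|\nabla U\|_{L^\infty(B_{R/2})}\le C\Big(1+\frac{\|U\|_{L^\infty(B_{2R})}}{R}+\|f\|_{L(n,1)(B_{2R})}\Big)^{b},
\end{equation}
where $C$ and $b$ depend only on $N,p,q,m,M$ and, in case (c), on $\Gamma$.
\end{theorem}

\subsection{Comparison with previous results}

For minimizers that are not assumed bounded, Marcellini \cite{Mar} proved Lipschitz regularity when $q/p<1+2/N$, and Beck and Mingione \cite{BM} treated source terms in $L(N,1)$. Bella and Sch\"affner \cite{BS20,BS22} reached
\begin{equation}\label{BSrange}
q-p<\min\Big\{\frac{2p}{N-1},\frac{4(p-1)}{N-3}\Big\},\qquad N\ge3,\quad f\in L(N,1),
\end{equation}
where the second entry can be dropped if $f=0$. In the plane, Sch\"affner \cite{Sch} obtained $q<3p$ for $f=0$.

For bounded minimizers and $f=0$, the condition $q<p+2$ is due to Bildhauer and Fuchs \cite{BF}; see also \cite{AT21}. For $N\ge3$ and $f\in L(N,1)$, Adimurthi and Tewary \cite{AT22} require
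\begin{equation}\label{ATrange}
q<p+1+p\min\Big\{\frac1N,\frac{2(p-1)}{Np+2-2p}\Big\}.
\end{equation}
Larger gaps have been reached under extra structure. Bounded minimizers of orthotropic functionals need no gap condition \cite{UU,BB20,BBL}. For $p\ge2$, $f=0$ and a Legendre-type bound on $D^2F$ in terms of $DF$, De Filippis, Koch and Kristensen \cite{DKK} allow $(N-3)(q-p)<2p$.

Boundedness itself may fail. The integrand $|z|^2+|z_N|^4$ has unbounded minimizers for $N\ge6$ \cite{Hong}. Hirsch and Sch\"affner \cite{HS} showed that if $F$ is convex, $c|z|^p-C\le F(z)\le C(1+|z|^q)$, $F(2z)\le C(1+F(z))$ and $f=0$, then local minimizers are locally bounded provided
\begin{equation}\label{HSrange}
\frac1p-\frac1q\le\frac1{N-1}.
\end{equation}
This is optimal under these growth conditions \cite[Section 6]{Mar}. Whether a condition of this type also gives Lipschitz regularity was asked in \cite{BS20,MR}. Theorem~\ref{main} and \cite{HS} together give the following answer.

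\begin{corollary}\label{cor}
Let $f=0$ and assume \eqref{hyp} and \eqref{HSrange}. Suppose that $F$ is doubling, or that $F$ satisfies the first inequality in \eqref{doubling} and (a) or (b) holds. Then every local minimizer is locally Lipschitz.
\end{corollary}

We add some observations on the scope of these results.
\begin{enumerate}[(i)]
\item Cases (a) and (b) need no hypothesis beyond those of \cite{AT22}. Together they strictly enlarge \eqref{ATrange} for every $p$ and $N$. Indeed, $1+p/N<2$ if $p<N$, and $(N-3)(1+p/N)<4(p-1)$ if $p\ge N$.
\item Case (b) is new also for $f=0$. It removes every restriction on $q$ for $N=2,3$. For $N\ge4$ and $p>\frac{N-1}2$ it goes beyond $q<p+2$, and it allows more than twice the gap in \eqref{BSrange}. For example, when $N=4$ and $p=3$, the bound $q<5$ of \cite{BF,BS22} becomes $q<11$.
\item Condition \eqref{doubling} concerns only the size of $F$ and imposes no structure on $D^2F$. It holds whenever $1+F$ is comparable to $1+\sum_i|A_iz|^{s_i}$, a finite sum with matrices $A_i$ and exponents $s_i>1$. In particular it holds for $|z|^2+|z_N|^4$. So boundedness cannot be dropped in case (c), and for this integrand Corollary~\ref{cor} applies exactly in the dimensions $N\le5$ where its conclusion is true.
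\item We do not know whether Theorem~\ref{main} remains true when (a), (b) and (c) all fail.
\end{enumerate}

The proof is organized as follows. After the preliminaries of Section~\ref{sec:prelim} and the regularization of Section~\ref{sec:reg}, we work near a point where the gradient has almost maximal size $L$. There the differentiated equation has ellipticity ratio $L^{q-p}$ (Section~\ref{sec:cacc}). The De Giorgi iteration of Section~\ref{sec:dg}, which is that of \cite{BS22}, bounds $L$ as soon as a truncated derivative of $u$ is small enough in $W^{1,2}$. We prove this smallness in three ways.

In case (a) we integrate by parts as in \cite{BF,AT22}. In case (b) we use the classical identity for $\tr((\nabla\sigma)^2)$ with $\sigma=DF(\nabla u)$, which underlies the second order estimates of \cite{CM,GM} for uniformly elliptic problems. The new point is to test it with a concave function of $u$, which gives an estimate valid for every $q$. Both arguments are in Section~\ref{sec:ibp}. In case (c), treated in Section~\ref{sec:cones}, we compare $u(y)-u(x)$ with cones built from the sublevel sets of $F$. Two-point functions of this kind are familiar from the Ishii--Lions method \cite{IL}, but here they are used in integral form, and the main lemma uses only the convexity and the size of $F$. The theorem is deduced in Sections~\ref{sec:unif} and~\ref{sec:limit}.

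\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
The \emph{data} are $N,p,q,m,M$ and, in case (c), $\Gamma$. Constants $c,C>0$ depend only on the data and on auxiliary parameters ($a$, $j$, $\gamma$ below) that are eventually fixed in terms of the data. Balls $B_r$ are centred at the origin unless a centre is shown.

\subsection{Preliminaries for regularization}
We use the following case of the Main Theorem of \cite{BB16}. Smooth boundary values on a ball satisfy the bounded slope condition, and the uniform convexity required there, with $\Phi(t)=ct^{p-2}$, follows by integrating the Hessian bound along segments.

\begin{theorem}\label{BB}
Let $\varphi\in C_c^\infty(\RR^N)$ and $g\in L^\infty(B_1)$. Let $\mathcal F\in C^2(\RR^N)$ be convex, with $\langle D^2\mathcal F(z)\xi,\xi\rangle\ge c|z|^{p-2}|\xi|^2$ for $|z|\ge2$. Then $\int_{B_1}\mathcal F(\nabla w)-gw\,dx$ has a minimizer in $\varphi+W^{1,1}_0(B_1)$, and every minimizer is Lipschitz on $B_1$.
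\end{theorem}

\subsection{Preliminaries on Lorentz spaces}
The quantity $\|\cdot\|_{L(n,1)}$ is equivalent to a translation invariant norm and controls $\|\cdot\|_{L^n}$. For $g\in L(n,1)$ put $\varpi(s):=(\int_0^sg^*(t)^2\,dt)^{1/2}$. This function is continuous and non-decreasing, and
\begin{equation}\label{lorentz}
\|g\|_{L^2(V)}\le\varpi(|V|),\qquad \varpi(2s)\le\sqrt2\,\varpi(s),\qquad
\int_0^\infty\varpi(s)s^{\frac1n-\frac32}\,ds\le C\|g\|_{L(n,1)} .
\end{equation}
For the last bound, integrate $\varpi(s)\le\sum_{i\ge1}(2^{-i}s)^{1/2}g^*(2^{-i}s)$. The $i$-th term contributes $2^{-i(1/2-1/n)}\|g\|_{L(n,1)}$, which is summable because $n>2$.

\section{Regularization}\label{sec:reg}

\subsection{Approximation scheme}
For $r\le1$, replacing $U$ and $f$ by $r^{-1}U(x_0+rx)$ and $rf(x_0+rx)$ preserves minimality and does not increase the $L(n,1)$ norm of the source. We may therefore assume $R=1$ and $B_2\Subset\Omega$.

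Let $\rho_\ve$, $0<\ve<\frac12$, be a standard even mollifier. Set $U_\ve:=(U\mathbf 1_{B_2})*\rho_\ve$ and $f_\ve:=(f\mathbf 1_{B_2})*\rho_\ve$, so that $\|f_\ve\|_{L(n,1)}\le C\|f\|_{L(n,1)(B_2)}$. Choose $\delta\le\ve$ so small that $\widehat F_\ve:=F*\rho_\delta$ satisfies $\widehat F_\ve\le F+\ve$ on $\nabla U_\ve(\overline{B_1})$. Jensen's inequality gives $\widehat F_\ve\ge F$ everywhere. Define
\[
F_\ve(z):=\widehat F_\ve(z)-\widehat F_\ve(0)-D\widehat F_\ve(0)\cdot z,\qquad
E(z):=DF_\ve(z)\cdot z,\qquad G(z):=E(z)-F_\ve(z).
\]
The function $F_\ve$ is smooth, and $D^2F_\ve>0$ because $F$ is strictly convex. It satisfies \eqref{hyp} with constants independent of $\ve$, the Hessian bounds now holding for $|z|\ge2$. By convexity,
\begin{equation}\label{fenchel}
DF_\ve(z)\cdot\xi\le G(z)+F_\ve(\xi)\qquad\text{for all } z,\xi\in\RR^N .
\end{equation}

\begin{lemma}\label{algebra}
For all $z\in\RR^N$ and $k\ge1$, with constants independent of $\ve$,
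\begin{gather}
0\le F_\ve(z),\,G(z)\le E(z)\le F_\ve(2z),\qquad |z|^p\le C\big(1+\min\{F_\ve(z),G(z)\}\big),\label{alg1}\\
|DF_\ve(z)|\le Ck^{-1/q}(k+G(z)),\qquad |z|\le Ck^{1/p-1}(k+G(z)).\label{alg2}
\end{gather}
If $F$ is doubling, then also
\begin{equation}\label{alg3}
F_\ve(2z)\le C_0(1+F_\ve(z)),\qquad F_\ve(z)\le C_0(1+G(z)).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
F_\ve(z)=\int_0^1(1-t)\langle D^2F_\ve(tz)z,z\rangle\,dt,\qquad G(z)=\int_0^1t\langle D^2F_\ve(tz)z,z\rangle\,dt .
\]
Both are non-negative. For $|z|\ge4$, the range $t\ge\frac12$ contributes at least $c|z|^p$ to each. Together with $F_\ve(2z)\ge F_\ve(z)+E(z)$, this proves \eqref{alg1}. Integrating along rays from $|z|=1$ shows in the same way that $F(z)\ge c|z|^p-C$.

The first bound in \eqref{alg2} is \eqref{fenchel} with $\xi$ of length $k^{1/q}$ in the direction of $DF_\ve(z)$. The second follows from $|z|\le C(k+G)^{1/p}$.

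Let $F$ be doubling. Then $F\le\widehat F_\ve\le\frac12F(2\,\cdot)+C\le C(1+F)$ and $|F_\ve-\widehat F_\ve|\le C(1+|z|)\le\frac12F+C$. So $1+F_\ve$ and $1+F$ are comparable, which gives the first bound in \eqref{alg3}. Iterating \eqref{doubling} yields $F(z/\Gamma^i)\le(2\Gamma)^{-i}F(z)+2\Gamma$. Hence, for $t=\Gamma^i$ with $i$ large in terms of the data, $F_\ve(z/t)\le F_\ve(z)/(2t)+C$. Now \eqref{fenchel} with $\xi=z/t$ gives $F_\ve/t\le E/t\le G+F_\ve/(2t)+C$, which is the second bound.
\end{proof}

\subsection{Existence and regularity of minimizers}

\begin{lemma}\label{reglemma}
The functional $\int_{B_1}\widehat F_\ve(\nabla w)-f_\ve w\,dx$ has a minimizer $u_\ve$ in $U_\ve+W^{1,1}_0(B_1)$. It belongs to $W^{1,\infty}(B_1)\cap C^\infty(B_1)$, solves $-\dv DF_\ve(\nabla u_\ve)=f_\ve$, and satisfies
\[
\|u_\ve\|_{L^\infty(B_1)}\le\|U\|_{L^\infty(B_2)}+C(1+\|f\|_{L(n,1)(B_2)})^{\frac1{p-1}} .
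\]
\end{lemma}

\begin{proof}
Theorem~\ref{BB} provides a Lipschitz minimizer. Its Euler--Lagrange equation is the stated one, and it is uniformly elliptic on the range of $\nabla u_\ve$. The De Giorgi--Nash and Schauder theories then give interior smoothness.

Let $k\ge k_0:=\|U\|_{L^\infty(B_2)}$ and test the equation with $(u_\ve-k)_+$. By \eqref{alg1} and Sobolev's inequality,
\[
\int_{\{u_\ve>k\}}(c|\nabla u_\ve|^p-C)\,dx\le C\|f_\ve\|_{L^N(B_1)}\int_{\{u_\ve>k\}}|\nabla u_\ve|\,dx .
\]
Hence $\int|\nabla(u_\ve-k)_+|\,dx\le\Lambda|\{u_\ve>k\}|$ with $\Lambda:=C(1+\|f\|_{L(n,1)(B_2)})^{1/(p-1)}$. By Sobolev's inequality again, $y(k):=\int(u_\ve-k)_+\,dx$ satisfies $y\le C\Lambda(-y')^{1+1/N}$ and $y(k_0)\le C\Lambda$. Integrating shows that $y$ vanishes for $k\ge k_0+C\Lambda$. Testing with $(-u_\ve-k)_+$ gives the lower bound.
\end{proof}

\begin{remark}\label{setting}
In Sections~\ref{sec:cacc}--\ref{sec:dg} we write $F$ for $F_\ve$ and consider any $u,f\in C^\infty(\overline{B_1})$ with
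\begin{equation}\label{eq}
-\dv\sigma=f\quad\text{in }B_1,\qquad \sigma:=DF(\nabla u).
\end{equation}
We abbreviate $E(\nabla u(x))$ and $G(\nabla u(x))$ to $E(x)$ and $G(x)$. We put
\[
H:=1+\|u\|_{L^\infty(B_1)}+\|f\|_{L(n,1)(B_1)},
\]
and $X\lesssim Y$ means $X\le CH^\beta Y$, with $\beta$ having the same dependence as $C$. We assume
\begin{equation}\label{normal}
|\nabla u(0)|=L\ge8,\qquad |\nabla u|\le2L\quad\text{in }B_1,
\end{equation}
and our aim is to prove $L\lesssim1$. Finally, $e:=\nabla u(0)/L$, $v:=\partial_eu$, and
\[
V(k,r):=\{v>k\}\cap B_r,\qquad J(k,r):=\|(v-k)_+\|_{W^{1,2}(B_r)} .
\]
\end{remark}

\section{Caccioppoli Inequality}\label{sec:cacc}

\begin{proposition}
Let $k\ge L/4$ and let $\eta\ge0$ be Lipschitz with compact support in $B_1$. Then
\begin{equation}\label{cacc}
\int\eta^2|\nabla(v-k)_+|^2\,dx\le CL^{q-p}\int(v-k)_+^2|\nabla\eta|^2\,dx+CL^{4-2p}\int_{\{v>k\}}\eta^2f^2\,dx .
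\end{equation}
Consequently, for $0<r'<r\le1$,
\begin{align}
J(k,r')&\lesssim\frac{L^{(q-p)/2}}{r-r'}\|(v-k)_+\|_{L^2(B_r)}+L^{2-p}|V(k,r)|^{\frac12-\frac1n},\label{cacc2}\\
J(k,r')&\lesssim\frac{L^q}{r-r'}|V(k,r)|^{\frac12-\frac1n}.\label{cacc3}
\end{align}
\end{proposition}

\begin{proof}
Put $A:=D^2F(\nabla u)$ and $w:=(v-k)_+$. Differentiating \eqref{eq} in the direction $e$ and testing with $\eta^2w$ gives
\[
\int\eta^2\langle A\nabla w,\nabla w\rangle\,dx=-2\int\eta w\langle A\nabla w,\nabla\eta\rangle\,dx-\int f(\eta^2\partial_ew+2\eta w\,\partial_e\eta)\,dx .
\]
On $\{v>k\}$ we have $2\le L/4\le|\nabla u|\le2L$, so the eigenvalues of $A$ lie in $[cL^{p-2},CL^{q-2}]$. The Cauchy--Schwarz inequality for $A$ and Young's inequality give \eqref{cacc}. A standard cut-off and H\"older's inequality then give \eqref{cacc2}. Estimate \eqref{cacc3} follows because $w\le2L$ and $\max\{1+\frac{q-p}2,2-p\}\le q$.
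\end{proof}

\section{Improvement through integration by parts}\label{sec:ibp}

We first treat case (a).

\begin{proposition}\label{propA}
If $q<p+2$, then $J(L/2,1/2)\lesssim L^{-a}$ for every $a>0$.
\end{proposition}

\begin{proof}
Let $k\ge L/4$, let $\eta$ be a cut-off function and put $\varphi:=\eta(v-k)_+$. Then
\[
k\int\varphi^2\,dx\le\int\varphi^2\,\partial_eu\,dx=-2\int u\,\varphi\,\partial_e\varphi\,dx\le2H\|\varphi\|_{L^2}\|\nabla\varphi\|_{L^2},
\]
so $\|\varphi\|_{L^2}\lesssim L^{-1}\|\nabla\varphi\|_{L^2}$. Fix $j\in\mathbb N$. For $0\le i\le j$ set $k_i:=\frac L4+\frac{iL}{4j}$, $r_i:=\frac34-\frac i{4j}$ and $J_i:=J(k_i,r_i)$. With $\bar r_i:=\frac12(r_i+r_{i+1})$, the last estimate and Sobolev's inequality give
\[
\|(v-k_i)_+\|_{L^2(B_{\bar r_i})}\lesssim\frac{J_i}L,\qquad |V(k_{i+1},r_i)|^{\frac12-\frac1n}\le\frac{CJ_i}{k_{i+1}-k_i}\lesssim\frac{J_i}L .
\]
Using \eqref{cacc2} at level $k_{i+1}$ with radii $r_{i+1}<\bar r_i$, we get $J_{i+1}\lesssim(L^{\frac{q-p}2-1}+L^{1-p})J_i$. Both exponents are negative, and $J_0\lesssim L^q$ by \eqref{cacc3}. Taking $j$ large proves the claim.
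\end{proof}

The next estimate holds for all $p$ and $q$. It will be used in case (b).

\begin{proposition}\label{propB}
Even without \eqref{normal}, we have
\begin{equation}\label{second}
\int_{B_{1/2}}|\nabla u|^{2p}\,dx+\int_{B_{1/2}\cap\{|\nabla u|\ge2\}}|\nabla u|^{2p-4}|\nabla^2u|^2\,dx\lesssim1 .
\end{equation}
Under \eqref{normal} it follows that $J(L/2,1/2)\lesssim L^{2-p}$.
\end{proposition}

\begin{proof}
\emph{Step 1: an identity.} Let $S:=\nabla\sigma=A\nabla^2u$, where $A=D^2F(\nabla u)$ and $S_{il}=\partial_l\sigma_i$. If $\lambda\ge0$ is the smallest eigenvalue of $A$, then
\begin{equation}\label{trace}
\tr(S^2)=\tr(A\,\nabla^2u\,A\,\nabla^2u)\ge\lambda\tr(\nabla^2u\,A\,\nabla^2u)\ge\lambda^2|\nabla^2u|^2 .
\end{equation}
From $\dv\sigma=-f$ we get $\tr(S^2)=\dv(S\sigma+f\sigma)+f^2$. Moreover $\partial_lG=\nabla u\cdot\partial_l\sigma$, so $S\sigma\cdot\nabla u=\sigma\cdot\nabla G$. Multiply the identity for $\tr(S^2)$ by $\chi\psi(u)$, where $\chi$ is $C^2$ with compact support and $\psi$ is smooth. Since $\sigma\cdot\nabla u=E$,
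\[
\int\chi\psi\tr(S^2)\,dx=\int\chi\psi f^2-\psi\,S\sigma\cdot\nabla\chi-\chi\psi'\sigma\cdot\nabla G-f\psi\,\sigma\cdot\nabla\chi-f\chi\psi'E\,dx .
\]
We integrate by parts once more in the second and third terms:
\begin{align*}
-\int\psi\,S\sigma\cdot\nabla\chi\,dx&=\int\psi\langle\nabla^2\chi\,\sigma,\sigma\rangle+(\psi'E-f\psi)\,\sigma\cdot\nabla\chi\,dx,\\
-\int\chi\psi'\sigma\cdot\nabla G\,dx&=\int G\,(\psi'\sigma\cdot\nabla\chi+\chi\psi''E-f\chi\psi')\,dx .
\end{align*}
Altogether,
\begin{multline}\label{identity}
\int\chi\big(\psi\tr(S^2)-\psi''GE\big)\,dx\\
=\int\chi\psi f^2+\psi\langle\nabla^2\chi\,\sigma,\sigma\rangle+\psi'(E+G)(\sigma\cdot\nabla\chi-f\chi)-2f\psi\,\sigma\cdot\nabla\chi\,dx .
\end{multline}

\emph{Step 2: absorption.} Put $W:=(1+G)(1+E)$. By \eqref{alg2} with $k=1+G$, we have $|\sigma|\le C(1+G)^{1-1/q}$ and $|\nabla u|\le C(1+G)$. Thus $G\le E\le C(1+G)^2$, and therefore
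\[
W\le C(1+GE),\qquad W\le C(1+G)^3,\qquad E\le CW^{2/3},
\]
\[
|\sigma|^2+E|\sigma|\le CW(1+G)^{-1/q}\le CW^{1-\frac1{3q}} .
\]
Take $\psi(t)=2-t^2/H^2$. On the range of $u$ we have $1\le\psi\le2$, $|\psi'|\le2$ and $-\psi''=2H^{-2}$. Take $\chi=\eta^{6q}$, where $\eta\in C_c^\infty(B_1)$, $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Then $|\nabla\chi|+|\nabla^2\chi|\le C\chi^{1-\frac1{3q}}$, and \eqref{identity} yields
\[
\int\chi\big(\tr(S^2)+H^{-2}W\big)\,dx\le C\int_{B_1}1+f^2+(\chi W)^{1-\frac1{3q}}+|f|(\chi W)^{\frac23}\,dx .
\]
By Young's inequality, $\int\chi(\tr(S^2)+W)\,dx\lesssim1+\int_{B_1}|f|^3\,dx\lesssim1$, where we used $n\ge3$. Since $W\ge(1+G)^2\ge c|\nabla u|^{2p}$, this and \eqref{trace} prove \eqref{second}.

Under \eqref{normal} we have $L/2\le|\nabla u|\le2L$ on $\{v>L/2\}$. So \eqref{second} gives $\|\nabla(v-L/2)_+\|_{L^2(B_{1/2})}\lesssim L^{2-p}$ and $\|(v-L/2)_+\|_{L^2(B_{1/2})}\lesssim L^{1-p}$.
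\end{proof}

\section{Improvement through comparison with cones}\label{sec:cones}

In this section we assume \eqref{alg3} and prove the following.

\begin{proposition}\label{propC}
In case (c), $J(L/2,1/2)\lesssim L^{-a}$ for every $a>0$.
\end{proposition}

By \eqref{hyp} and \eqref{alg1}, there is $k_*\ge1$, depending on the data, such that the convex sets $K_k:=\{F\le k\}$ satisfy
\begin{equation}\label{bodies}
B_{ck^{1/q}}\subset K_k\subset B_{Ck^{1/p}}\qquad\text{for }k\ge k_* .
\end{equation}
Let $\omega_k(h):=\max_{\xi\in K_k}\xi\cdot h$. This function is Lipschitz and positively $1$-homogeneous, and $\nabla\omega_k\in K_k$ almost everywhere. Define
\begin{align*}
\cA_k&:=\big\{(x,y)\in B_1\times B_1:\ u(y)-u(x)>\tfrac12\omega_k(y-x)\big\},\\
\cA_k(r)&:=\cA_k\cap(B_r\times B_r),\qquad
Q(k,r):=\iint_{\cA_k(r)}k+G(x)+G(y)\,dx\,dy .
\end{align*}
The next lemma shows that raising $k$ by a fixed factor lowers $Q$ by a power of $k$.

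\begin{lemma}\label{keylemma}
Let $\theta:=\min\{\frac1q,1-\frac1p\}$. There are $T,C_*>1$, depending on the data, with the following property. If $k\ge k_*$, $0<r'<r\le1$ and $r-r'\ge C_*Hk^{-1/q}$, then
\[
Q(Tk,r')\le\frac{CH}{r-r'}\,k^{-\theta}\,Q(k,r).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_k$, $\varrho:=(r-r')/5$ and $Y:=H\varrho^{-1}k^{-\theta}Q(k,r)$. Set
\[
\zeta(x,y):=\big(u(y)-u(x)-\tfrac12\omega(y-x)\big)_+,\qquad
\cD(x,y):=(\sigma(y)-\sigma(x))\cdot(\nabla u(y)-\nabla u(x)).
\]
Then $0\le\zeta\le2H$ and $\cD\ge0$. By \eqref{bodies}, if $C_*$ is large, then $|x-y|<\varrho$ on $\cA_k=\{\zeta>0\}$.

\emph{Step 1: an upper bound for $\cD$.} Choose $\eta\in C_c^\infty(B_{r'+2\varrho})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r'+\varrho}$ and $|\nabla\eta|\le C/\varrho$. For $|h|<\varrho$, subtract \eqref{eq} at $x$ from \eqref{eq} at $x+h$ and test with $\eta(x)\zeta(x,x+h)$. Integrating in $h$, we obtain
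\[
\iint_{\cA_k}\eta(x)\cD\,dx\,dy=-\iint\zeta\,(\sigma(y)-\sigma(x))\cdot\nabla\eta(x)\,dx\,dy+\iint\eta(x)\zeta\,(f(y)-f(x))\,dx\,dy .
\]
By \eqref{alg2}, the first term on the right is at most $CH\varrho^{-1}k^{-1/q}Q(k,r)$.

For fixed $x\in B_{r'+3\varrho}$, the function $\zeta(x,\cdot)$ has compact support in $B_r$. Sobolev's inequality, \eqref{bodies} and \eqref{alg2} give
\[
\int\zeta|f(y)|\,dy\le C\|f\|_{L^N(B_1)}\int|\nabla_y\zeta|\,dy\le CHk^{\frac1p-1}\int_{\{\zeta(x,\cdot)>0\}}k+G(y)\,dy .
\]
The term containing $f(x)$ is bounded in the same way, with $y\in B_{r'+3\varrho}$ fixed. Therefore
\begin{equation}\label{step1}
\iint_{\cA_k}\eta(x)\cD\,dx\,dy\le CY .
\end{equation}

\emph{Step 2: a lower bound for $\cD$.} By \eqref{fenchel}, $\sigma(y)\cdot\nabla u(x)\le E(y)+E(x)-G(x)$. Hence
\[
\cD(x,y)\ge G(x)-\sigma(x)\cdot\nabla u(y).
\]
Fix $x\in B_{r'}$ and let $P:=\{y:\zeta(x,y)>0\}$. Since $\zeta(x,\cdot)$ has compact support, its gradient has integral zero. This means that
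\[
\int_P\nabla u(y)\,dy=\frac12\int_P\nabla\omega(y-x)\,dy .
\]
As $\nabla\omega\in K_k$, \eqref{fenchel} gives $\sigma(x)\cdot\nabla\omega\le G(x)+k$. So $\int_P\cD\,dy\ge\frac12(G(x)-k)|P|$. The left side is non-negative, so we may replace $G(x)-k$ by its positive part.

The same argument applies with $y\in B_{r'}$ fixed and integration in $x$. In both cases $\eta(x)=1$ for all pairs involved. Setting
\[
\cG(x,y):=\mathbf 1_{\cA_k}(x,y)\big[(G(x)-k)_++(G(y)-k)_+\big],
\]
we conclude from \eqref{step1} that
\begin{equation}\label{step2}
\iint_{B_{r'}\times B_{r'}}\cG\,dx\,dy\le CY .
\end{equation}

\emph{Step 3: the measure of $\cA_{Tk}$.} Let $\|z\|:=\inf\{s>0:z\in sK_k\}$, so that $z\cdot h\le\|z\|\,\omega(h)$. By convexity, $F(z)\ge k\|z\|$ whenever $\|z\|\ge1$. Put $t:=1+2C_0$. The second bound in \eqref{alg3} gives $k\|z\|\le k+F(z)\le tk+C_0(G(z)-k)_+$, that is,
\begin{equation}\label{gauge}
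k(\|z\|-t)_+\le C_0(G(z)-k)_+ .
\end{equation}
By the first bound in \eqref{alg3}, there is $T>1$, depending on the data, with $8tK_k\subset K_{Tk}$. Thus $\frac12\omega_{Tk}\ge4t\omega$, and in particular $\cA_{Tk}\subset\cA_k$.

Let $(x,y)\in\cA_{Tk}(r')$ and $h:=y-x$. Put $\phi(s):=u(x+sh)$ and $\bar\phi:=\frac12(\phi(0)+\phi(1))$. Then
\[
\phi(1)-\bar\phi=\bar\phi-\phi(0)>2t\omega(h).
\]
Suppose first that $\phi(\frac12)\le\bar\phi$, and let $s_0\in[\frac12,1)$ be the last point where $\phi=\bar\phi$. For $s\in(s_0,1]$ we have $\phi(s)-\phi(0)>2t\omega(h)$, so $(x,x+sh)\in\cA_k$. Also,
\[
\int_{s_0}^1\|\nabla u(x+sh)\|\,ds\ge\frac{\phi(1)-\bar\phi}{\omega(h)}>2t,\qquad\text{so}\qquad
\int_{s_0}^1(\|\nabla u(x+sh)\|-t)_+\,ds\ge1 .
\]
If instead $\phi(\frac12)>\bar\phi$, let $s_0\in(0,\frac12)$ be the first point where $\phi=\bar\phi$. Then $(x+sh,y)\in\cA_k$ for $s\in[0,s_0)$, and the same bounds hold for the integrals over $[0,s_0]$. In either case \eqref{gauge} gives
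\[
k\le C_0\int_{1/2}^1\cG(x,x+sh)+\cG(y-sh,y)\,ds .
\]
We integrate this over $\cA_{Tk}(r')$. For $s\in[\frac12,1]$, the maps $y\mapsto x+s(y-x)$ and $x\mapsto y-s(y-x)$ send $B_{r'}$ into itself and have Jacobian at least $2^{-N}$. By \eqref{step2}, $k|\cA_{Tk}(r')|\le CY$. Finally,
\[
Q(Tk,r')\le(T+2)k|\cA_{Tk}(r')|+\iint_{B_{r'}\times B_{r'}}\cG\,dx\,dy\le CY .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propC}]
Choose $c_1\le1$ so small that $k:=c_1L^p$ satisfies $Ck^{1/p}\le L/8$, with $C$ as in \eqref{bodies}. Fix $j\in\mathbb N$. We apply Lemma~\ref{keylemma} $j$ times, with levels increasing from $T^{-j}k$ to $k$ and radii decreasing from $1$ to $\frac34$ in equal steps. If the hypotheses of the lemma fail at some step, then $L\lesssim1$ and the proposition follows from \eqref{cacc3}. Otherwise, since $Q(T^{-j}k,1)\le CL^q$ by \eqref{alg1} and \eqref{normal},
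\begin{equation}\label{pairs}
|\cA_k(\tfrac34)|\lesssim L^{q-jp\theta},\qquad\text{and}\qquad\omega_k(h)\le L|h|/8 .
\end{equation}

It remains to pass from pairs to points. For $s\le\frac18$ let
\[
\mathcal C_s:=\big\{h:\ 0<|h|<s,\ \big|h/|h|-e\big|<\tfrac1{16}\big\},
\]
a set of measure $cs^N$. Let $x\in V(\frac L2,\frac58)$ and $h\in\mathcal C_s$. If $v>L/4$ on the segment $[x,x+h]$, then $\nabla u\cdot h\ge(\frac L4-\frac{2L}{16})|h|=\frac L8|h|$ there, so $(x,x+h)\in\cA_k(\frac34)$. Otherwise $(v-\frac L4)_+$ drops from above $L/4$ to $0$ along the segment, so
\[
s\int_0^1|\nabla(v-\tfrac L4)_+|(x+\tau h)\,d\tau\ge\frac L4 .
\]
Integrating this alternative in $x$ and $h$, we find
\[
cs^N|V(\tfrac L2,\tfrac58)|\le|\cA_k(\tfrac34)|+Cs^{N+1}L^{-1}J(\tfrac L4,\tfrac34).
\]
By \eqref{pairs} and \eqref{cacc3}, $|V(\frac L2,\frac58)|\lesssim s^{-N}L^{q-jp\theta}+sL^q$. Given $a'>0$, take $s=L^{-a'-q}$ and then $j$ large. This gives $|V(\frac L2,\frac58)|\lesssim L^{-a'}$. One more application of \eqref{cacc3}, with $a'$ large, finishes the proof.
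\end{proof}

\section{De Giorgi Iteration}\label{sec:dg}

The argument of this section is taken from \cite[Section 3]{BS22}. We give it in full because we need the $W^{1,2}$ norm on the right-hand side, and no power of the ellipticity ratio in front of $f$. Let $\gamma:=\frac{N-3}2$ if $N\ge4$, and let $\gamma>0$ be arbitrary if $N\le3$.

\begin{proposition}\label{propDG}
We have $L\lesssim L^{(q-p)\gamma/2}J(L/2,1/2)+L^{2-p}$.
\end{proposition}

\begin{proof}
Put $\Theta:=L^{q-p}\ge1$ and $g:=CL^{2-p}f\mathbf 1_{B_1}$, with $C$ so large that the last term in \eqref{cacc} is at most $\int_{\{v>k\}}\eta^2g^2\,dx$. Let $\varpi$ be the function associated with $g$ in \eqref{lorentz}. Let $t:=2+2/\gamma$. Then $W^{1,2}$ embeds in $L^t$ on the spheres $\partial B_\ell$, uniformly for $\frac14\le\ell\le\frac12$.

\emph{Step 1: one step.} Let $k\ge L/2$, $d>0$, $\frac14\le r'<r\le\frac12$ and $J:=J(k,r)$. The set $I$ of radii $\ell\in(r',r)$ with
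\[
\|(v-k)_+\|^2_{W^{1,2}(\partial B_\ell)}\le\frac{2J^2}{r-r'}
\]
has measure at least $(r-r')/2$. Let $\eta$ be radial, with $\eta=1$ on $B_{r'}$ and radial derivative $-\mathbf 1_I/|I|$. Since $(v-k-d)_+^2\le d^{2-t}(v-k)_+^t$, the embedding on spheres gives
\[
\int(v-k-d)_+^2|\nabla\eta|^2\,dx\le C(r-r')^{-2\kappa}(J/d)^{2/\gamma}J^2,\qquad\kappa:=\tfrac12+\tfrac t4 .
\]
Sobolev's inequality on $B_r$ gives
\[
|V(k+d,r)|\le(CJ/d)^{\frac{2n}{n-2}},\qquad\|(v-k-d)_+\|_{L^2(B_r)}\le C(J/d)^{\frac2{n-2}}J .
\]
Inserting these bounds in \eqref{cacc}, we obtain
\begin{equation}\label{onestep}
J(k+d,r')\le\frac{C_1\Theta^{1/2}}{(r-r')^\kappa}\Big(\frac Jd\Big)^{\frac1\gamma}J+C_1\Big(\frac Jd\Big)^{\frac2{n-2}}J+\varpi\Big(\Big(\frac{C_1J}d\Big)^{\frac{2n}{n-2}}\Big).
\end{equation}

\emph{Step 2: iteration.} Let $J_0:=J(L/2,1/2)$, which is positive since $v(0)=L$. Set $\tau:=2^{-1-\kappa\gamma}$, $y_i:=\tau^iJ_0$, $r_i:=\frac14+2^{-i-2}$ and
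\[
s_i:=\sup\{s:\varpi(s)\le y_{i+1}/3\}\in(0,\infty],\qquad
d_i:=C_2\Theta^{\gamma/2}2^{i\kappa\gamma}y_i+C_1y_is_i^{\frac1n-\frac12}.
\]
Let $k_0:=L/2$ and $k_{i+1}:=k_i+d_i$. Suppose that $J(k_i,r_i)\le y_i$, and apply \eqref{onestep} with $k=k_i$, $d=d_i$, $r=r_i$ and $r'=r_{i+1}$. The three terms on the right are at most
\[
C_18^\kappa C_2^{-1/\gamma}y_i,\qquad C_1C_2^{-2/(n-2)}y_i,\qquad y_{i+1}/3 .
\]
If $C_2$ is large, their sum is at most $y_{i+1}$. By induction, $J(k_i,r_i)\le y_i\to0$. Hence $L=v(0)\le L/2+\sum_id_i$.

The first summands of the $d_i$ add up to $2C_2\Theta^{\gamma/2}J_0$. The second summand vanishes if $s_i=\infty$. If $s_i<\infty$, then $\varpi(s_i)=\tau y_i/3$ and $\varpi(s_{i+1})=\tau\varpi(s_i)$. Since $\tau<\frac12$, \eqref{lorentz} forces $2s_{i+1}\le s_i$. The intervals $(s_i,2s_i)$ are therefore disjoint, and
\[
\sum_iy_is_i^{\frac1n-\frac12}\le C\sum_{s_i<\infty}\int_{s_i}^{2s_i}\varpi(s)s^{\frac1n-\frac32}\,ds\le C\|g\|_{L(n,1)}\lesssim L^{2-p}.\qedhere
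\]
\end{proof}

\section{Uniform Lipschitz estimate}\label{sec:unif}

\begin{proposition}\label{propU}
Assume (a), (b) or (c). There are $C,\beta\ge1$, depending only on the data, such that
\[
\|\nabla u_\ve\|_{L^\infty(B_{1/2})}\le CH_\ve^\beta,\qquad H_\ve:=1+\|u_\ve\|_{L^\infty(B_1)}+\|f_\ve\|_{L(n,1)(B_1)} .
\]
\end{proposition}

\begin{proof}
Consider first the setting of Remark~\ref{setting}. In cases (a) and (c), combine Proposition~\ref{propDG} with Proposition~\ref{propA} or~\ref{propC}, taking $a=(q-p)\gamma/2$. This gives $L\lesssim1+L^{2-p}$.

In case (b), Propositions~\ref{propDG} and~\ref{propB} give $L\lesssim L^{2-p+(q-p)\gamma/2}$. For $N\ge4$ this exponent is less than $1$ exactly when (b) holds. For $N\le3$ we make it less than $1$ by choosing $\gamma$ small. Thus in every case
\begin{equation}\label{Lbound}
L\le CH^\beta
\end{equation}
for some $C\ge8$ and $\beta\ge1$ depending only on the data. This bound is trivially true for $L<8$ as well.

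We may assume that $u_\ve$ is not constant. Since $\nabla u_\ve$ is bounded and continuous in $B_1$, the function $(1-|x|)^\beta|\nabla u_\ve(x)|$ attains its maximum at some $x_0\in B_1$. Put $L:=|\nabla u_\ve(x_0)|$ and $r:=(1-2^{-1/\beta})(1-|x_0|)$. On $B_r(x_0)$ we have $1-|x|\ge2^{-1/\beta}(1-|x_0|)$, and hence $|\nabla u_\ve|\le2L$.

The function $u(x):=r^{-1}u_\ve(x_0+rx)$ solves \eqref{eq} with source $rf_\ve(x_0+rx)$, and $H\le H_\ve/r$. By \eqref{Lbound}, $(1-|x_0|)^\beta L\le CH_\ve^\beta$. The proposition follows from the choice of $x_0$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{main}]
We use in turn the inequality $F\le\widehat F_\ve$, the minimality of $u_\ve$, the choice of $\delta$ and Jensen's inequality:
\begin{align*}
\int_{B_1}F(\nabla u_\ve)-f_\ve u_\ve\,dx&\le\int_{B_1}\widehat F_\ve(\nabla U_\ve)-f_\ve U_\ve\,dx\\
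&\le\int_{B_{1+\ve}}F(\nabla U)\,dx+\ve|B_1|-\int_{B_1}f_\ve U_\ve\,dx .
\end{align*}
The right side tends to $\mathfrak F(U,B_1)$ as $\ve\to0$. By Lemma~\ref{reglemma} and the bound $F\ge c|z|^p-C$, the functions $u_\ve$ are bounded in $L^\infty(B_1)\cap W^{1,p}(B_1)$. Along a sequence they converge, weakly in $W^{1,p}$ and weakly-$*$ in $L^\infty$, to some $u_0$. Since $U_\ve\to U$ in $W^{1,p}(B_1)$, we have $u_0\in U+W^{1,p}_0(B_1)$.

As $f_\ve\to f$ in $L^1(B_1)$, lower semicontinuity gives $\mathfrak F(u_0,B_1)\le\mathfrak F(U,B_1)$. The minimality of $U$ and the strict convexity of $F$ force $u_0=U$. The bound of Proposition~\ref{propU} passes to the weak limit. Combined with Lemma~\ref{reglemma}, it gives \eqref{mainest} for $R=1$, and the general case follows by scaling.
\end{proof}

\begin{remark}
Neither the convergence $u_\ve\rightharpoonup U$ nor \eqref{second} uses (a), (b) or (c). So under \eqref{hyp} and $f\in L(n,1)$, every bounded local minimizer satisfies $\nabla U\in L^{2p}_\loc(\Omega)$, for all $N$, $p$ and $q$.
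\end{remark}

\end{document}
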